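\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title{A short proof that $\beta_{p^2/p^2-1}$ is a permanent cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55Q45, 55T15, 55S12}
\keywords{stable homotopy groups of spheres, Adams-Novikov spectral sequence, Dyer-Lashof operations}

\begin{abstract}
Hong and Wang showed that $\beta_{p^2/p^2-1}$ survives in the Adams-Novikov spectral sequence at every prime $p\geqslant 5$. We give a short proof, uniform in $p$, which does not compute the groups in which a differential could land. It rests on the Nishida relations and on a vanishing line read off from the $E_1$-term of the May spectral sequence.
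\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p\geqslant 5$, put $q=2p-2$, and localize all spectra at $p$. The Adams-Novikov spectral sequence (ANSS) converges to $\pi_*S^0$ from $E_2^{s,t}=\Ext^{s,t}_{BP_*BP}(BP_*,BP_*)$. Its $1$-line detects the image of $J$. Its $2$-line was determined by Miller, Ravenel and Wilson \cite{MRW}. One of their generators is
\[
\beta_{p^2/p^2-1}\in E_2^{2,\,q(p^3+1)},
\]
obtained from $v_2^{p^2}\in BP_*/(p,v_1^{p^2-1})$ by applying the connecting homomorphisms for $v_1^{p^2-1}$ and for $p$.

Toda's relation $\alpha_1\beta_1^p=0$ \cite{Toda} forces a differential on $\beta_{p/p}$, and Ravenel \cite{RavArf} deduced that no $\beta_{p^n/p^n}$ with $n\geqslant1$ survives. In the other direction, $\beta_{p^2/j}$ was shown to survive for $j\leqslant 2p-2$ by Oka \cite{Oka77} and for $j\leqslant p^2-2$ by Shimomura \cite{Shi}. The remaining value of $j$ is the subject of the main theorem of Hong and Wang \cite{HW}, which we reprove.

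\begin{thmA}
For every prime $p\geqslant5$, the class $\beta_{p^2/p^2-1}$ is a permanent cycle in the ANSS. It detects an element of order $p$ in $\pi_{q(p^3+1)-2}S^0$.
\end{thmA}

The proof in \cite{HW} starts from Ravenel's ABC Theorem, determines the $E_2$-term in stem $q(p^3+1)-3$, and rules out the possible targets one at a time. This requires four-fold Toda brackets involving the $\gamma$-family, and at $p=5$ an appeal to Ravenel's calculation of the first thousand stems. None of these is used here.

The applications in \cite{HW} follow as they do there. A criterion of Ravenel \cite[7.12]{RavNov} says that if $M(p,v_1^{p^n-1})$ is a ring spectrum and $\beta_{p^n/p^n-1}$ detects an element of order $p$, then $\beta_{sp^n/j}$ is a permanent cycle for $s\geqslant1$ and $1\leqslant j\leqslant p^n-1$. The ring structure exists by Oka \cite{Oka79}. Also, the Thom reduction sends $\beta_{p^2/p^2-1}$ to a unit multiple of $h_0h_3$ \cite[\S9]{MRW}.

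\begin{corB}[\cite{HW}]
For $p\geqslant5$, the classes $\beta_{sp^2/j}$ with $s\geqslant1$ and $1\leqslant j\leqslant p^2-1$ are permanent cycles in the ANSS, and $h_0h_3$ is a permanent cycle in the classical Adams spectral sequence.
\end{corB}

Our argument takes place in the Moore spectrum, where the problem is to show that $v_1h_3$ survives. All the differentials on $h_3$ are recorded by a single homotopy class $z$, and we need $v_1z=0$. We write $z$ as the sum of two terms. One is a multiple of the lift of $\beta_1$ to the Moore spectrum, which $v_1$ annihilates. The other is a multiple of $\beta_1^p$, which $v_1$ annihilates by Toda's relation.

Several of the ideas have earlier sources. Working modulo $\beta_1$ is the principle of Ravenel's small descent method \cite[Ch.~7]{Rav}. Kato and Shimomura \cite[\S4]{KS} used it, with a sharper vanishing line than ours, to determine $d_{2p-1}(\beta_{p^2/p^2})$. Lemma~\ref{power} is a variant of Ravenel's result that $b_1^p$ vanishes on the $(p-1)q$-skeleton of $BP$; its relevance to the first differential on $\beta_{p^2/p^2-1}$ is pointed out at the end of \cite{HW}. Section~\ref{secdiff} adapts Toda's extended power argument \cite{Toda}, in the spirit of Bruner's chapters in \cite{BMMS}. The classes $x_j$ there are modelled on the homology generators of the double loop space used by R.~Cohen \cite{Cohen}.

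Section~\ref{secfil} recalls the filtered sphere spectrum. Section~\ref{secE2} proves some relations and vanishing lines in the $E_2$-term of the Moore spectrum, and deduces two statements about divisibility by $\beta_1$. Section~\ref{secdiff} computes the differential on $h_j$, and Section~\ref{secproof} proves Theorem~A. The symbol $\doteq$ means equality up to a nonzero scalar in $\F$.

\section{The filtered sphere spectrum}\label{secfil}

For $w\in\mathbb Z$ put
\[
S_w=\Tot\bigl(\tau_{\geqslant qw}MU^{\wedge(\bullet+1)}\bigr).
\]
This is the filtered spectrum of Gheorghe, Isaksen, Krause and Ricka, with only every $(p-1)$st stage retained. Nothing is lost, since $E_2^{s,t}=0$ unless $q$ divides $t$. We use the following standard facts; see \cite[\S3]{GIKR}, whose proofs do not depend on the prime, and \cite[Proposition 6.3]{Lev}.

\begin{proposition}\label{filtered}
\begin{enumerate}
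\item[(a)] $S_\star$ is an $E_\infty$-ring in filtered spectra, $S_0=S^0$, and $\holim_wS_w=0$.
\item[(b)] The associated graded $E_\infty$-ring is the totalization of the cosimplicial graded ring $\pi_*MU^{\wedge(\bullet+1)}$, that is, the cobar complex. In particular $S_0/S_1=H\Zp$ and $\pi_{qw-s}(S_w/S_{w+1})=E_2^{s,qw}$.
\item[(c)] If a class of $E_2^{s,qw}$ lifts to $\pi_{qw-s}S_w$, then it is a permanent cycle in the ANSS, represented by the image of the lift in $\pi_{qw-s}S^0$.
\end{enumerate}
\end{proposition}

For a filtered spectrum $Y$ and $n\geqslant1$, write
\[
\pi^{s,w}(Y)=\pi_{qw-s}Y_w,\qquad \pi_n^{s,w}(Y)=\pi_{qw-s}(Y_w/Y_{w+n}).
\]
We call $w$ the \emph{weight}. The maps $\pi^{s,w}\to\pi^{s,w}_n\to\pi^{s,w}_m$ for $n\geqslant m$ are called \emph{reductions}. If $\lambda$ denotes the structure map $Y_{w+1}\to Y_w$, there are exact sequences
\begin{equation}\label{les}
\pi^{s+nq,w+n}\xrightarrow{\lambda^n}\pi^{s,w}\longrightarrow\pi_n^{s,w}
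\xrightarrow{\delta_n}\pi^{s+nq+1,w+n}\xrightarrow{\lambda^n}\pi^{s+1,w}.
\end{equation}
By naturality, if $y\in\pi_{n+1}^{s,w}$ reduces to $y'\in\pi_n^{s,w}$, then
\begin{equation}\label{shift}
\delta_ny'=\lambda\,\delta_{n+1}y.
\end{equation}

\begin{lemma}\label{conv}
Suppose that $\holim_w Y_w=0$ and that $\pi_1^{s+kq,w+k}(Y)=0$ for all $k\geqslant0$. Then $\pi^{s,w}(Y)=0$, and $\pi_n^{s,w}(Y)=0$ for all $n$.
\end{lemma}

\begin{proof}
The second assertion follows by induction on $n$. The hypothesis also makes each reduction $\pi_{n+1}^{s-1,w}(Y)\to\pi_n^{s-1,w}(Y)$ surjective. The first assertion now follows from the Milnor sequence for $Y_w=\holim_nY_w/Y_{w+n}$.
\end{proof}

Let $M$ be the mod $p$ Moore spectrum, and put $M_w=S_w\wedge M$. When $Y$ is omitted from the notation, it is $M_\star$. Thus $M_0/M_1=H\F$ and
\[
\pi_1^{s,w}=H^{s,w}:=\Ext^{s,qw}_{BP_*BP}(BP_*,BP_*/p).
\]
The reduction of $\delta_1x$ to $\pi_1^{*,*}$ is the differential $d_{2p-1}x$.

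As $p\geqslant5$, $M$ is a homotopy commutative and associative ring spectrum. Hence $\pi^{*,*}$ is a graded commutative ring, the $\pi_n^{*,*}$ are modules over it, and the maps in \eqref{les} are linear up to sign. The Bockstein $M\to S^1\to\Sigma M$ induces maps $\partial$ which raise $s$ by one and commute with \eqref{les} up to sign. On $H^{*,*}$ this is the algebraic Bockstein, a derivation with $\partial^2=0$.

\section{The ANSS $E_2$-term of the Moore spectrum}\label{secE2}

Put $A=BP_*/p$, $v=v_1$ and $t=t_1$. We work with comodules over $(A,BP_*BP/p)$, suppress their suspensions, and write $H^{s,w}(N)=\Ext^{s,qw}(A,N)$. Recall from \cite[\S4.3]{Rav} that $t$ is primitive and that
\begin{equation}\label{eta}
\eta_R(v_1)=v_1+pt,\qquad \eta_R(v_2)\equiv v_2+v_1t^p-v_1^pt \pmod p.
\end{equation}
Define
\[
h_j=[t^{p^j}]\in H^{1,p^j},\qquad b_j=\partial h_{j+1}\in H^{2,p^{j+1}},\qquad
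\tilde h=h_1-v^{p-1}h_0\in H^{1,p}.
\]
Then $\partial v=h_0$ and $\partial\tilde h=b_0$. The class $b_j$ is represented by $-\phi(t^{p^j}\otimes1,1\otimes t^{p^j})$, where
\[
\phi(X,Y)=\bigl((X+Y)^p-X^p-Y^p\bigr)/p.
\]
The Frobenius of the cobar complex is therefore a ring endomorphism of $H^{*,*}$ with $v\mapsto v^p$, $h_j\mapsto h_{j+1}$ and $b_j\mapsto b_{j+1}$.

\begin{lemma}\label{rel}
In $H^{*,*}$ we have $v\tilde h=0$, \ $vb_0=\tilde hh_0$, and $h_1b_1=h_2b_0$.
\end{lemma}

\begin{proof}
The first relation is the coboundary of $v_2$. Applying $\partial$ to it gives $vb_0=\tilde hh_0=h_1h_0$. The Frobenius turns this into $v^pb_1=h_2h_1$, and applying $\partial$ again gives $0=b_1h_1-h_2b_0$.
\end{proof}

Let $L_j$ be the comodule of polynomials over $A$ of degree less than $p$ in a variable $T$, with coaction $T\mapsto T+\tau$, where $\tau=t^{p^j}$. Let $D_T$ be differentiation and let $\kappa$ take the coefficient of $T^{p-1}$. The exact sequence of comodules
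\begin{equation}\label{yoneda}
0\longrightarrow A\longrightarrow L_j\xrightarrow{D_T}L_j\xrightarrow{\ \kappa\ }A\longrightarrow0
\end{equation}
has Yoneda class $\pm b_j$. Indeed, $T^{p-1}$ lifts $1$, its coboundary is $\pm D_T\phi(\tau,T)$, and the coboundary of $\phi(\tau,T)$ is $\pm\phi(\tau\otimes1,1\otimes\tau)$.

\begin{lemma}\label{power}
The class $b_1^p$ is divisible by $b_0$ in $H^{*,*}$.
\end{lemma}

\begin{proof}
Make $A[T,U]$ a comodule algebra by $T\mapsto T+t^p$ and $U\mapsto U+t^{p^2}$. Let $B_n$ be the subcomodule of polynomials of total degree at most $n$. The connecting homomorphism of
\[
0\longrightarrow A\longrightarrow B_1\xrightarrow{(D_T,D_U)}A\oplus A\longrightarrow0
\]
is $(x,y)\mapsto\pm(h_1x+h_2y)$. By Lemma~\ref{rel} there is a class $c\in H^{2,*}(B_1)$ with $D_Tc=b_1$ and $D_Uc=-b_0$.

Let $\kappa\colon B_{p-1}\to A$ again take the coefficient of $T^{p-1}$. The cup power $c^{p-1}\in H^{2p-2,*}(B_{p-1})$ satisfies
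\[
\kappa(c^{p-1})=b_1^{p-1},\qquad D_U(c^{p-1})=(p-1)c^{p-2}D_Uc=c^{p-2}b_0.
\]
Now consider the exact sequence
\[
0\longrightarrow L_1\longrightarrow B_{p-1}\xrightarrow{D_U}B_{p-2}\longrightarrow0.
\]
The class $b_1\circ\kappa\in\Ext^2(B_{p-1},A)$ restricts to zero on $L_1$, because the class of \eqref{yoneda} composed with the last map of \eqref{yoneda} is zero. Hence $b_1\circ\kappa=\theta\circ D_U$ for some $\theta\in\Ext^2(B_{p-2},A)$. Composing with $c^{p-1}$ gives $b_1^p=(\theta\circ c^{p-2})\,b_0$.
\end{proof}

\begin{lemma}\label{van}
\begin{enumerate}
\item[(a)] In weights less than $p$, $H^{*,*}$ agrees with $\F[v]\otimes E[h_0]$.
\item[(b)] $H^{s,w}=0$ if $2w<(s-1)p$.
\item[(c)] The map $b_0\colon H^{s-2,w-p}\to H^{s,w}$ is surjective if $2w<(s-3)p^2$, and injective if $2w<(s-4)p^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In weights less than $p$ the cobar complex is $\F[v]$ tensored with the cobar complex of the Hopf algebra $\F[t]$. This gives (a).

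Let $I=(v_1,v_2,\dots)$. Filter $A$ by the powers of $I$, and then filter each $I^n/I^{n+1}$ by degree. The resulting quotients are copies of $\F$ in nonnegative weights, finitely many in each weight. So a vanishing line for $\F$ or $L_0/IL_0$ over the Hopf algebra $\F[t_1,t_2,\dots]$ gives the same vanishing line for $A$ or $L_0$.

Give $t_i^{p^j}$ filtration $2i-1$, as in \cite[\S3.2]{Rav}. The associated graded Hopf algebra is a tensor product of truncated polynomial algebras of height $p$ on primitive generators. The resulting May spectral sequence for $\F$ has
\[
E_1=E[h_{ij}]\otimes\F[b_{ij}]\qquad(i\geqslant1,\ j\geqslant0),
\]
where $h_{ij}$ has $s=1$ and weight $p^j(1+p+\dots+p^{i-1})$, and $b_{ij}$ has $s=2$ and $p$ times that weight. Every generator except the exterior class $h_{10}$ satisfies $2w\geqslant sp$. This gives (b).

The associated graded of $L_0/IL_0$ is the tensor factor generated by $t_1$, so its $E_1$-term is obtained by omitting $h_{10}$ and $b_{10}$. Every remaining generator except the two exterior classes $h_{11}$ and $h_{20}$ satisfies $2w\geqslant sp^2$. Thus
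\[
H^{s,w}(L_0)=0\qquad\text{if } 2w<(s-2)p^2.
\]
By \eqref{yoneda}, multiplication by $\pm b_0$ is a composite of two connecting homomorphisms. Both are surjective if $H^{s-1,w-1}(L_0)=H^{s,w}(L_0)=0$, and both are injective if $H^{s-2,w-1}(L_0)=H^{s-1,w}(L_0)=0$. This gives (c).
\end{proof}

We now pass to homotopy. By Lemmas~\ref{conv} and \ref{van}(b),
\begin{equation}\label{pivan}
\pi^{s,w}=0\qquad\text{if }2w<(s-1)p.
\end{equation}
By \eqref{les}, the reduction $\pi^{s,w}\to H^{s,w}$ is therefore bijective when $2(w+1)<(s+q-1)p$. In particular,
\begin{equation}\label{bij}
\pi^{s,w}\cong H^{s,w}\qquad\text{if }s\geqslant0,\ w\leqslant p+1,\quad\text{or if }s\geqslant2p,\ w=p^2+1.
\end{equation}
So $v$, $\tilde h$, $h_0$ and $b_0$ have unique lifts to $\pi^{*,*}$. We call them $v$, $\tilde h$, $\alpha$ and $\beta$. Lemma~\ref{rel} and \eqref{bij} give
\begin{equation}\label{pirel}
v\tilde h=0,\qquad v\beta=\tilde h\alpha\qquad\text{in }\pi^{*,*}.
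\end{equation}

\begin{theorem}\label{div}
\begin{enumerate}
\item[(a)] If $s\geqslant5p$ and $w\leqslant p^3+3$, then every element of $\pi^{s,w}$ is divisible by $\beta^p$.
\item[(b)] If $u\in\pi_3^{2p,p^3}$ reduces to a scalar multiple of $b_1^p$, then $u=\beta y$ for some $y\in\pi_3^{2p-2,p^3-p}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $W_\star$ be the cofiber of $\beta\colon\Sigma^{pq-2}M_{\star-p}\to M_\star$. An element of $\pi^{s,w}$ or $\pi_n^{s,w}$ is divisible by $\beta$ exactly when it maps to zero in the corresponding group for $W$.

By Lemma~\ref{van}(c), $\pi_1^{s,w}(W)=0$ if $2w<(s-3)p^2$. This inequality is preserved by $(s,w)\mapsto(s+q,w+1)$, so Lemma~\ref{conv} applies. Since $2(p^3+3)<(3p-3)p^2$, we obtain
\[
\pi^{s,w}(W)=\pi_n^{s,w}(W)=0\qquad\text{for } s\geqslant3p,\ w\leqslant p^3+3.
\]
Applying this in the bidegrees $(s-2i,w-ip)$ for $0\leqslant i<p$ proves (a).

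For (b), the image of $u$ in $\pi_3^{2p,p^3}(W)$ reduces to zero in $\pi_1^{2p,p^3}(W)$, by Lemma~\ref{power}. It therefore comes from $\pi_2^{4p-2,p^3+1}(W)$, which is zero.
\end{proof}

\section{A differential in the ANSS}\label{secdiff}

In this section we show that $d_{2p-1}h_j\doteq vb_{j-2}^p$ for $j\geqslant2$, and that $\delta_1h_j$ remains divisible by $v$ in $\pi_3^{*,*}$.

The multiplication of $S_\star$ gives maps
\[
\mu\colon(M_a/M_b)\wedge S_w\longrightarrow M_{a+w}/M_{b+w},
\]
compatible with the cofiber sequences of the tower. For $(a,b)=(0,1)$ we get a map out of ordinary homology,
\[
\epsilon\colon H_{qw-s}(S_w;\F)\longrightarrow H^{s,w}.
\]
It is induced by the mod $p$ reduction of the map of $E_\infty$-$H\Zp$-algebras
\[
H\Zp\wedge\bigvee_{w\geqslant0}S_w\longrightarrow\bigvee_{w\geqslant0}S_w/S_{w+1}.
\]
Hence $\epsilon$ preserves products, Bocksteins and the Dyer-Lashof operations $Q^m$. We write $\partial$ for the Bockstein in ordinary homology as well.

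We need two standard facts about these operations.
\begin{enumerate}
\item[(i)] In the homology of an $E_\infty$-ring, $Q^mx=0$ if $2m<|x|$, and $Q^mx=x^p$ if $2m=|x|$. The Nishida relations for $P^1_*$ read
\[
P^1_*Q^m=(m-1)Q^{m-1},\qquad P^1_*\partial Q^m=m\,\partial Q^{m-1}-Q^{m-1}\partial.
\]
See \cite[III.1.1]{BMMS}.
\item[(ii)] On a cobar class of internal degree $2m$, the operation $Q^m$ is, up to a unit, the algebraic Steenrod operation $P^0$, and $P^0h_j=h_{j+1}$. See \cite[\S11]{May} and \cite[A1.5]{Rav}. By naturality, the last formula is needed only in the cobar complex of $\F[t]$.
\end{enumerate}

\begin{lemma}\label{xj}
For each $j\geqslant2$ there is a class $x_j\in H_{qp^j-1}(S_{p^j};\F)$ with
\[
\epsilon(x_j)=h_j,\qquad P^1_*x_j=0,\qquad \epsilon(P^1_*\partial x_j)\doteq b_{j-2}^p.
\]
\end{lemma}

\begin{proof}
Let $x_0$ be the image of $\alpha\in\pi_{q-1}(M\wedge S_1)$ under $M\to H\F$, so that $\epsilon(x_0)=h_0$. Given $x_j$, put $m=qp^j/2$, so that $|x_j|=2m-1$. By (ii) there is a unit multiple $x_{j+1}$ of $Q^mx_j$ with $\epsilon(x_{j+1})=h_{j+1}$. By (i), $Q^{m-1}x_j=0$ and $Q^{m-1}\partial x_j=(\partial x_j)^p$. The Nishida relations now give
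\[
P^1_*x_{j+1}=0,\qquad P^1_*\partial x_{j+1}\doteq(\partial x_j)^p.
\]
Finally, $\epsilon(\partial x_j)\doteq b_{j-1}$ for $j\geqslant1$.
\end{proof}

\begin{theorem}\label{diff}
For each $j\geqslant2$ there is an element $u\in\pi_3^{2p,p^j}$ such that
\begin{enumerate}
\item[(a)] $\delta_1h_j$ reduces to $vu$ in $\pi_3^{2p,p^j+1}$;
\item[(b)] $u$ reduces to a nonzero scalar multiple of $b_{j-2}^p$ in $H^{2p,p^j}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first examine the bottom of the tower $M_\star$. Let
\[
k\colon H\F=M_0/M_1\longrightarrow\Sigma(M_1/M_4)
\]
be the connecting map. We may apply Lemma~\ref{van}(a) in weights at most $3$, since $3<p$. It shows that the $H\F$-module $M_1/M_2$ splits as $\Sigma^{q-1}H\F\vee\Sigma^qH\F$, the second summand being included by $v\colon\Sigma^q(M_0/M_1)\to M_1/M_2$. It also shows that $v$ is an isomorphism from weight $1$ to weight $2$, and from weight $2$ to weight $3$. So there is a cofiber sequence
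\begin{equation}\label{cof}
\Sigma^q(M_0/M_3)\xrightarrow{\ v\ }M_1/M_4\longrightarrow\Sigma^{q-1}H\F,
\end{equation}
whose second map is the projection onto the first summand of $M_1/M_2$.

The projection of $k$ to $\Sigma(M_1/M_2)$ is a pair $(k_1,k_2)$ of Steenrod operations of degrees $q$ and $q+1$. Thus
\[
k_1=a_1P^1,\qquad k_2=a_2\,\partial P^1+a_3\,P^1\partial\qquad(a_i\in\F).
\]
We claim that $a_3\neq0$. The fiber of $(k_1,k_2)$ is $M_0/M_2$. By \eqref{pivan}, $M_2$ is $(2q-2)$-connected, so
\[
H^{q+1}(M_0/M_2;\F)=H^{q+1}(M;\F)=0.
\]
Hence $P^1\partial$ lies in the image of $(k_1,k_2)^*$, which in degree $q+1$ is spanned by $\partial k_1$ and $k_2$. This proves the claim.

Now put $w=p^j$ and smash everything with $S_w$. The operation $P^1$ acts on $H_*(S_w;\F)$ as $-P^1_*$, so Lemma~\ref{xj} gives
\[
k_1x_j=0,\qquad k_2x_j\doteq P^1_*\partial x_j.
\]
By the first equation and \eqref{cof}, we have $k_*x_j=v\hat u$ for some
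\[
\hat u\in\pi_{qw-2p}\bigl((M_0/M_3)\wedge S_w\bigr).
\]
Projecting this equality to the second summand of $M_1/M_2$ shows that the image of $\hat u$ in $H_*(S_w;\F)$ is $k_2x_j$.

Put $u=\mu_*\hat u$. Since $\mu$ commutes with connecting maps, $\delta_1h_j=\delta_1\epsilon(x_j)$ reduces to $\mu_*k_*x_j=vu$. This is (a). The reduction of $u$ is $\epsilon(k_2x_j)\doteq b_{j-2}^p$, which is (b).
\end{proof}

The case $j=2$ recovers Toda's relation, in the form that we need.

\begin{proposition}\label{toda}
In $\pi^{*,*}$ we have $\lambda v\beta^p=0$ and $\lambda\alpha\beta^p=0$.
\end{proposition}

\begin{proof}
By Theorem~\ref{diff}, $\delta_1h_2$ reduces to a unit multiple of $vb_0^p$. Hence $\delta_1b_1=\pm\partial\delta_1h_2$ reduces to a unit multiple of $\partial(vb_0^p)=h_0b_0^p$. By \eqref{bij}, $\delta_1h_2\doteq v\beta^p$ and $\delta_1b_1\doteq\alpha\beta^p$. Now use $\lambda\delta_1=0$.
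\end{proof}

\section{The proof of Theorem A}\label{secproof}

\begin{lemma}\label{main}
The class $vh_3\in H^{1,p^3+1}$ lifts to $\pi^{1,p^3+1}$.
\end{lemma}

\begin{proof}
Put $z=\delta_1h_3\in\pi^{2p,p^3+1}$. By \eqref{les}, it suffices to show that $vz=0$.

By Theorem~\ref{diff} with $j=3$ and Theorem~\ref{div}(b), there is an element $y\in\pi_3^{2p-2,p^3-p}$ such that $z$ reduces to $v\beta y$ in $\pi_3^{2p,p^3+1}$. Let $y'$ be the reduction of $y$ to $\pi_2^{2p-2,p^3-p}$. By \eqref{pirel},
\begin{equation}\label{zred}
z\ \text{ reduces to }\ \tilde h\,(\alpha y')\ \text{ in }\ \pi_2^{2p,p^3+1}.
\end{equation}

Next we lift $\alpha y'$. The element $\delta_3y$ lies in $\pi^{8p-7,\,p^3-p+3}$, so $\delta_3y=\beta^pe$ for some $e$, by Theorem~\ref{div}(a). Then \eqref{shift} and Proposition~\ref{toda} give
\[
\delta_2(\alpha y')=\pm\alpha\,\lambda\,\delta_3y=\pm\lambda\alpha\beta^pe=0.
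\]
Hence $\alpha y'$ is the reduction of some $g\in\pi^{2p-1,\,p^3-p+1}$.

By \eqref{zred}, $z-\tilde hg$ is $\lambda^2$ times an element of $\pi^{6p-4,\,p^3+3}$. Since $6p-4\geqslant5p$, Theorem~\ref{div}(a) applies again, and
\[
z=\tilde hg+\lambda^2\beta^pf
\]
for some $f$. Multiplication by $v$ annihilates the first term by \eqref{pirel}, and the second by Proposition~\ref{toda}.
\end{proof}

\begin{proof}[Proof of Theorem A]
By \eqref{eta}, the coboundary of $v_2^{p^2}$ modulo $p$ is $v^{p^2}t^{p^3}-v^{p^3}t^{p^2}$. The connecting homomorphism for $v_1^{p^2-1}$ therefore sends $v_2^{p^2}$ to
\[
vh_3-v^{p^3-p^2+1}h_2=vh_3-v^{p^3}h_0.
\]
Here we have used $vh_1=v^ph_0$ and its Frobenius $v^ph_2=v^{p^2}h_1$. The first term lifts to $\pi^{1,p^3+1}$ by Lemma~\ref{main}, and the second lifts to $v^{p^3}\alpha$. So the difference lifts to an element of $\pi_{q(p^3+1)-1}(S_{p^3+1}\wedge M)$.

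Project this element to the top cell of $M$. We obtain an element of $\pi_{q(p^3+1)-2}S_{p^3+1}$ which is annihilated by $p$ and reduces to $\pm\beta_{p^2/p^2-1}$. By Proposition~\ref{filtered}(c), $\beta_{p^2/p^2-1}$ is a permanent cycle. It is nonzero by \cite[Theorem 2.6]{MRW}, and a class on the $2$-line cannot be the target of a differential at an odd prime. The homotopy element just constructed therefore has order exactly $p$.
\end{proof}

\end{document}
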